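# A short proof of the lacunary cone multiplier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Córdoba and Rogers proved that the indicator of a polygonal cone whose directions are lacunary of finite order is a Fourier multiplier of $L^p(\mathbb R^3)$ for $1<p<\infty$. We give a short proof from the Hardy–Littlewood theorem and ordinary dyadic Littlewood–Paley theory. The main idea is to decompose along two light rays rather than into angular sectors. This also gives a weighted estimate in which only the normals to the faces appear.

## 1. Introduction

Write $\xi=(\xi',\xi_3)\in\mathbb R^2\times\mathbb R$, and let $P_Gf=(1_G\widehat f\,)^\vee$. For $\Omega\subset\mathbb S^1\subset\mathbb R^2\times\{0\}$, put
$$
\Gamma_\Omega=\{\xi:\ \omega\cdot\xi'\le|\xi_3|\ \text{ for all }\omega\in\Omega\},\qquad T_\Omega=P_{\Gamma_\Omega}.
$$
Thus $\Gamma_\Omega$ is the double cone over the polygon whose sides touch the unit circle at the points of $\Omega$.

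Fix $0<\lambda<1$. A set $\Omega$ has *order $0$* if it has at most one point. It has *order $K\ge1$* if there are a basis of $\mathbb R^2$ and a sequence $(\vartheta_i)_{i\in\mathbb Z}$, with $0<\vartheta_{i+1}\le\lambda\vartheta_i$, such that every set
$$
\Omega_i=\{\omega\in\Omega:\ \vartheta_{i+1}<|\omega_2/\omega_1|\le\vartheta_i\}
$$
has order $K-1$. Here $\omega_1,\omega_2$ are the coordinates in that basis. This is lacunarity of order at most $K$ as in [CR, Definition 3.1]. Such sets are countable, and their subsets and orthogonal images again have order $K$.

**Theorem 1 (Córdoba–Rogers [CR, Theorem 1.1]).** *If $\Omega$ has order $K$ and $1<p<\infty$, then $\|T_\Omega f\|_p\le C(p,K,\lambda)\|f\|_p$.*

### Previous work

For the full circle the conclusion fails when $p\ne2$, by C. Fefferman's theorem [F]. The planar lacunary theory is due to Córdoba and R. Fefferman [CF], Nagel, Stein and Wainger [NSW], and Sjögren and Sjölin [SS]. See [DP2] for a recent survey.

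The only proof of Theorem 1 that I know of in the literature is the original one. It has four components:

1. the Wilson–Pérez two-weight inequality for singular integrals [Wi, Pe];
2. a two-sided weighted Littlewood–Paley inequality for lacunary angular sectors, iterated $K$ times;
3. the Sjögren–Sjölin maximal theorem for the planar directions $\Omega\cup\Omega^\perp$;
4. the Parcet–Rogers localisation principle [PR], applied repeatedly to bound the maximal operator along the normals to the faces.

One can replace (2) and (3) by the unweighted angular Littlewood–Paley theorem of [SS]. That theorem and (4) then contain the difficulty.

### What is new

The proof below quotes none of (1)–(4). Define
$$
M_vf(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x-sv)|\,ds,\qquad
\mathcal M_\Omega f=\sup_{\omega\in\Omega,\ \pm}M_{e_3\pm\omega}f .
$$
The vectors $e_3\pm\omega$ are the normals to the faces of $\Gamma_\Omega$. A *weight* is a bounded nonnegative Borel function $w$, and $\|f\|_w^2=\int|f|^2w$ for $f\in L^2$.

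**Theorem 2.** *If $\Omega$ has order $K$ and $\mathcal M_\Omega w\le Bw$ a.e., then $\|T_\Omega f\|_w\le C(K,\lambda,B)\|f\|_w$.*

The weighted inequality of [CR] also requires control of $w$ along $\Omega\cup\Omega^\perp$, and Theorem 2 appears to be new. There are two simplifications.

- **There are no angular sectors and no planar maximal theorem.** In null coordinates, each face is given by an inequality $a/t+b+ct\ge0$. Once the signs and dyadic sizes of $a$ and $c$ are fixed, only the faces with $t\approx\sqrt{|a/c|}$, and five others, can matter. This lowers the order of lacunarity, and it is the whole proof of Theorem 2.
- **The one remaining maximal estimate is proved directly, for all $p$ at once.** The proof in [PR] uses smooth wedge multipliers, inclusion–exclusion, multi-indexed square functions, and vector-valued interpolation for $p<2$. We use one square function made of dyadic boxes, and the inequality $x\le\varepsilon y+\varepsilon^{-1}x^2/y$.

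The general plan of combining a weighted $L^2$ estimate with a maximal estimate comes from [CF, CR]. Directional Muckenhoupt weights are also used in [DP1, ADP]. I do not try to optimise the dependence on $K$.

The proof occupies §§2–5. An appendix, not used in the proof, recovers the two-weight inequality of [CR] as well.

### Classical tools

A *dyadic interval* is a set $\pm[2^k,2^{k+1})$ with $k\in\mathbb Z$. A *dyadic box* is a product of three dyadic intervals. Let $P_I^v=P_{\{\xi:\,\xi\cdot v\in I\}}$. Besides Khintchine's inequality, we use three facts.

**(HL)** For $p>1$, $M_v$ is bounded on $L^p(\mathbb R^3)$, uniformly in $v\ne0$.

**(M)** A function bounded by $1$ and constant on each dyadic box is a multiplier of $L^p(\mathbb R^3)$, $1<p<\infty$, with norm at most $C_p$. This is the simplest case of the Marcinkiewicz theorem [St, Chapter IV].

**(W)** If $M_vw\le Bw$ a.e., then
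$$
C_B^{-1}\|f\|_w^2\le\sum_{I\text{ dyadic}}\|P^v_If\|_w^2\le C_B\|f\|_w^2 .
$$
This is the one-dimensional Littlewood–Paley theorem for weights in $A_1\subset A_2$, applied on almost every line parallel to $v$. It is due to Kurtz [K]; see [L] for explicit constants.

## 2. Null coordinates

It suffices to prove our estimates uniformly for finite sets of directions. Indeed, if finite sets $F_n$ increase to $\Omega$, then $T_{F_n}f\to T_\Omega f$ in $L^2$ and $\mathcal M_{F_n}f\uparrow\mathcal M_\Omega f$. All the estimates are invariant under orthogonal changes of the first two variables.

Parametrise the circle by the tangent of the half angle:
$$
\omega(t)=\Big(\frac{1-t^2}{1+t^2},\frac{2t}{1+t^2}\Big).
$$
Then $\omega(0)=e_1$, and
$$
(1+t^2)\big(e_3-\omega(t)\big)=(e_3-e_1)-2t\,e_2+t^2(e_3+e_1).\tag{1}
$$

The definition of lacunarity is used only through the following lemma.

**Lemma 3.** *There is an integer $N=N(\lambda)$ with the following property. Every finite set $F$ of order $K\ge1$ can be partitioned into at most eight sets, each of which, after an orthogonal map, has the form $\omega(E)$, where*

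- *$0\in E\subset[0,1]$;*
- *for every $\tau>0$, the set $\omega(E\cap[\tau,2\tau])$ is a union of $N$ sets of order $K-1$.*

*Proof.* The axes of the basis associated with $F$ cut the circle into four arcs. Bisect them, and partition $F$ among the resulting eight arcs.

Fix one of the eight containing a nonempty part of $F$. It is half of an arc of length $\alpha<\pi$. Parametrise it by the angle $\theta\in[0,\alpha/2]$ from its endpoint on an axis. Then $|\omega_2/\omega_1|$ is a constant multiple of $(\sin\theta/\sin(\alpha-\theta))^{\pm1}$. Its logarithmic derivative has modulus
$$|\cot\theta+\cot(\alpha-\theta)|\le2\cot\theta\le 2/\theta .$$
So $|\omega_2/\omega_1|$ varies by a factor at most $4$ on any range $\beta\le\theta\le2\beta$ with $\beta>0$. The points of $F$ in such a range therefore lie in at most $N=\lceil 2+\log4/\log(1/\lambda)\rceil$ of the sets $F_i$.

Let $\theta_0$ be the least value of $\theta$ on this part of $F$. An orthogonal map sends the point with parameter $\theta=\theta_0+2\arctan t$ to $\omega(t)$. If $t\in[\tau,2\tau]$, then $\theta\in[\beta,2\beta]$ with $\beta=\theta_0+2\arctan\tau$. ∎

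## 3. Proof of Theorem 2

For finite $F$, let
$$\Gamma_F^\pm=\{\xi:\ \omega\cdot\xi'\le\pm\xi_3\text{ for all }\omega\in F\},\qquad Q_F^\pm=P_{\Gamma_F^\pm}.$$
Since $\Gamma_F=\Gamma_F^+\cup\Gamma_F^-$, we have $T_F=Q^+_F+Q^-_F-Q^+_FQ^-_F$. The hypothesis $\mathcal M_Fw\le Bw$ is invariant under $x_3\mapsto-x_3$, so it suffices to bound $Q_F:=Q_F^+$. The hypothesis passes to subsets of $F$, and
$$
Q_{F\cup F'}=Q_FQ_{F'}.\tag{2}
$$

We show by induction that $\|Q_Ff\|_w\le D_K\|f\|_w$, with $D_K\ge1$ depending only on $K,\lambda,B$. If $F=\{\omega\}$, then $Q_F$ is the sum of the $P_I^{e_3-\omega}$ over positive $I$, and (W) gives the bound. The empty set is trivial.

Let $K\ge1$. By (2), we may assume that $F=\omega(E)$ as in Lemma 3, at the cost of raising the constant to the eighth power. Put
$$
a=\xi_3-\xi_1,\qquad b=-2\xi_2,\qquad c=\xi_3+\xi_1 .
$$
By (1), the cone $\Gamma_F^+$ is defined by the inequalities
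$$
a\ge0,\qquad\quad \frac at+b+ct\ge0\quad(t\in E,\ t>0).\tag{3}
$$

Fix dyadic intervals $I,J$. There is $\tau>0$ such that $\sqrt{|a/c|}\in[\tau,2\tau]$ whenever $a\in I$ and $c\in J$. For such $a,c$, the derivative $c-a/t^2$ has no positive zero outside $[\tau,2\tau]$. Hence $a/t+b+ct$ is monotone on $(0,\tau)$ and on $(2\tau,\infty)$.

Let $E_{IJ}$ consist of $0$, the set $E\cap[\tau,2\tau]$, and the least and greatest elements, if any, of each of $E\cap(0,\tau)$ and $E\cap(2\tau,\infty)$. By monotonicity, when $a\in I$ and $c\in J$, the inequalities in (3) indexed by $E_{IJ}$ imply all the others. Therefore
$$
Q_Ff_{IJ}=Q_{\omega(E_{IJ})}f_{IJ},\qquad\text{where } f_{IJ}=P_I^{e_3-e_1}P_J^{e_3+e_1}f .
$$
The set $\omega(E_{IJ})$ is a union of $N+5$ sets of order $K-1$. By (2) and the induction hypothesis,
$$\|Q_Ff_{IJ}\|_w\le D_{K-1}^{N+5}\|f_{IJ}\|_w .$$
Since $e_1\in F$, we may apply (W) in both directions $e_3\pm e_1$. This gives
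$$
\|Q_Ff\|_w^2\le C_B^2\sum_{I,J}\|Q_Ff_{IJ}\|_w^2
\le C_B^2D_{K-1}^{2(N+5)}\sum_{I,J}\|f_{IJ}\|_w^2
\le C_B^4D_{K-1}^{2(N+5)}\|f\|_w^2 ,
$$
which completes the induction. ∎

## 4. The maximal estimate

For finite $E\subset(0,\infty)$, put
$$\mathcal N_Ef=\max_{t\in E}M_{(1,t,t^2)}f,\qquad E_j=E\cap[2^j,2^{j+1}).$$
Below, $j$ runs over the finitely many integers with $E_j\neq\emptyset$.

**Lemma 4.** *For $1<p<\infty$,*
$$\|\mathcal N_E\|_{p\to p}\le C_p\Big(1+\max_j\|\mathcal N_{E_j}\|_{p\to p}\Big).$$

The statement is a special case of [PR, Theorem A], and we prove it in full. The splitting in Step 1 comes from [NSW, PR]. Absorbing the unknown norm is an idea of Christ, carried out by interpolation in [Ca, PR]. Step 3 does it pointwise, in the spirit of the usual proofs of Rosenthal's inequality.

*Proof.* By (HL), $X=\|\mathcal N_E\|_{p\to p}$ is finite, and it can be computed on nonnegative $f\in C_c^\infty$. Fix such an $f$, and let $D=\max_j\|\mathcal N_{E_j}\|_{p\to p}$.

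*Step 1: low frequencies.* Fix a Schwartz function $\phi\ge0$ on $\mathbb R$, with $\phi\ge1$ on $[-1,1]$ and $\widehat\phi$ supported in $[-1,1]$. The operator
$$A_vg(x)=\int g(x-sv)\phi(s)\,ds$$
has symbol $\widehat\phi(v\cdot\xi)$. It satisfies $M_vf\le\sup_{r>0}A_{rv}f$, and $|A_{rv}g|\le CM_vg$ for every $g$.

Fix $\psi\in C_c^\infty(\mathbb R^3)$ equal to $1$ on $[-2,2]^3$. For $v=r(1,t,t^2)$ with $r,t>0$, let $L_v$ have symbol
$$\widehat\phi(v\cdot\xi)\,\psi(v_1\xi_1,v_2\xi_2,v_3\xi_3).$$
This is a fixed $C_c^\infty$ function, dilated separately in each coordinate. Hence $|L_vg|\le CM_*g$, where $M_*=M_{e_1}M_{e_2}M_{e_3}$.

*Step 2: high frequencies.* Suppose the symbol of $A_v-L_v$ is nonzero at $\xi$. Then the sum of the three numbers $v_k\xi_k$ has modulus at most $1$, while the largest of their moduli is some $\mu>2$. So a second one has modulus at least $(\mu-1)/2\ge\mu/4$. Thus
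$$
\tfrac14\le t^{\,l-k}|\xi_l/\xi_k|\le4\quad\text{for some }1\le k<l\le3.\tag{4}
$$

Let $G_j$ be the union of the dyadic boxes containing a point that satisfies (4) for some $t\in[2^j,2^{j+1})$. On a box, $|\xi_l/\xi_k|$ varies by a factor at most $4$. For a given box and pair $k<l$, condition (4) therefore confines $t$ to an interval $[t_0,64t_0]$. So each box lies in at most $21$ of the $G_j$.

Put $f_j=P_{G_j}f$ and $S=(\sum_j|f_j|^2)^{1/2}$. Applying (M) to $\sum_j\pm1_{G_j}$ and using Khintchine's inequality, we get
$$
\|S\|_p\le C_p\|f\|_p.\tag{5}
$$
For $t\in E_j$ we have $(A_v-L_v)f=(A_v-L_v)f_j$, that is, $A_vf=L_v(f-f_j)+A_vf_j$. Since $|f_j|\le S$, Step 1 gives
$$
\mathcal N_Ef\le CM_*(f+S)+C\max_j\mathcal N_{E_j}f_j.\tag{6}
$$

*Step 3: absorption.* Let $h_j=|f_j|^2/S$, with $h_j=0$ where $S=0$. For every $\varepsilon>0$,
$$
|f_j|\le\varepsilon S+\varepsilon^{-1}h_j,\qquad\qquad\sum_jh_j^p\le\Big(\sum_jh_j\Big)^p=S^p .
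$$
Consequently
$$
\Big\|\max_j\mathcal N_{E_j}f_j\Big\|_p
\le\varepsilon\|\mathcal N_ES\|_p+\varepsilon^{-1}\Big(\sum_j\|\mathcal N_{E_j}h_j\|_p^p\Big)^{1/p}
\le(\varepsilon X+\varepsilon^{-1}D)\|S\|_p .
$$
Together with (5), (6) and (HL), this gives $X\le C_p(1+\varepsilon X+\varepsilon^{-1}D)$. Take $\varepsilon=1/(2C_p)$. ∎

**Corollary 5.** *If $\Omega$ has order $K$ and $1<p<\infty$, then $\|\mathcal M_\Omega\|_{p\to p}\le C(p,K,\lambda)$.*

*Proof.* By reflection in $x_3$, it suffices to bound $\max_{\omega\in F}M_{e_3-\omega}$ for finite $F$ of order $K$. For $K=0$, use (HL).

For $K\ge1$, we may assume that $F=\omega(E)$ as in Lemma 3. The point $t=0$ is handled by (HL). By (1), a linear change of variables turns the maximum over the other points into $\mathcal N_{E\setminus\{0\}}$, and this does not change $L^p$ operator norms. Each $\omega(E_j)$ is a union of $N$ sets of order $K-1$. Lemma 4 and induction finish the proof. ∎

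## 5. Proof of Theorem 1

The case $p=2$ is Plancherel's theorem. Since $T_\Omega$ is self-adjoint, we may assume $p>2$. Let $q=(p/2)'$, and let $A\ge1$ be the bound for $\|\mathcal M_\Omega\|_{q\to q}$ from Corollary 5.

Given a bounded $g\ge0$ with $\|g\|_q\le1$, form Rubio de Francia's weight [R]:
$$
w=\sum_{n\ge0}(2A)^{-n}\mathcal M_\Omega^ng .
$$
It is bounded and satisfies $g\le w$, $\|w\|_q\le2$ and $\mathcal M_\Omega w\le2Aw$. For Schwartz $f$, Theorem 2 and Hölder's inequality give
$$
\int|T_\Omega f|^2g\le\int|T_\Omega f|^2w\le C\int|f|^2w\le2C\|f\|_p^2 ,
$$
with $C=C(p,K,\lambda)$. The supremum of the left side over $g$ is $\|T_\Omega f\|_p^2$. ∎

## Appendix. Arbitrary weights

Let $\Omega\neq\emptyset$ have order $K$. Write $\mathcal M=\mathcal M_\Omega$ and $\mathcal P=\sup_{v\in\Omega\cup\Omega^\perp}M_v$, where $\Omega^\perp$ is $\Omega$ rotated by a right angle. Córdoba and Rogers deduce Theorem 1 from the inequality [CR, Theorem 3.3]
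$$
\|T_\Omega f\|_w\le C(K,\lambda)\|f\|_{\mathcal P^{15K}\mathcal M^6\mathcal P^{15K}w}.\tag{7}
$$
We did not need (7), but it follows from an induction like that of §3.

Here, and only here, we use the Wilson–Pérez theorem [Wi, Pe]: a Calderón–Zygmund operator $H$ on $\mathbb R$ satisfies $\|Hf\|_w\le C\|f\|_{M^3w}$, where $C$ depends only on its $L^2$ norm and kernel constants. In particular, a projection onto a half-space or slab with normal $v$ costs a factor $M_v^3$ on the weight. Exponents may always be increased, since $w\le M_vw$ a.e.

**A substitute for (W).** Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1,2]$. For $I=\pm[2^k,2^{k+1})$, let $\Psi_I$ have symbol $\chi(\pm2^{-k}\xi\cdot v)$. With independent random signs $\epsilon_I$, the operators $\sum\epsilon_I\Psi_I$ are uniformly Calderón–Zygmund on lines parallel to $v$. The identities $f=\mathbb E\,(\sum\epsilon_I\Psi_I)(\sum\epsilon_JP^v_Jf)$ and $P_I^v=P_I^v\Psi_I$ give, on averaging over the signs,
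$$
\|f\|_w^2\le C\sum_I\|P_I^vf\|^2_{M_v^3w},\qquad
\sum_I\|P_I^vf\|_w^2\le C\sum_I\|\Psi_If\|_{M_v^3w}^2\le C\|f\|^2_{M_v^6w}.\tag{8}
$$

**Proof of (7).** We may assume that $\Omega$ is finite. If $\Omega=\{\omega\}$, the complement of $\Gamma_\Omega$ is the intersection of two half-spaces with normals $e_3\pm\omega$, and (7) follows.

Otherwise $K\ge1$. Let $\omega'$ be the successor of $\omega$ in $\Omega$ around the circle. Let $U_\omega$ be the projection onto the part of $\Gamma_\Omega$ where $\xi'/|\xi'|$ lies in the arc $[\omega,\omega')$. For $F\subset\Omega$ of order $k$, we claim that $U_F=\sum_{\omega\in F}U_\omega$ satisfies
$$
\|U_Ff\|_w\le C(k,\lambda)\|f\|_{\mathcal P^{12k+3}\mathcal M^6\mathcal P^{6k+9}w}.\tag{9}
$$
Taking $F=\Omega$ gives (7), because $12K+3$ and $6K+9$ are at most $15K$.

For $k=0$, note that over the arc $[\omega,\omega')$ the cone $\Gamma_\Omega$ agrees with $\Gamma_{\{\omega,\omega'\}}$. The indicator of the latter is
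$$
\nu+(1-\nu)\Big(1_{\Gamma^+_{\{\omega,\omega'\}}}+1_{\Gamma^-_{\{\omega,\omega'\}}}\Big),\qquad \nu=1_{\{\omega\cdot\xi'\le0\}}1_{\{\omega'\cdot\xi'\le0\}} .
$$
The sector over the arc, or its complement, is a.e. an intersection of two half-spaces with normals in $\Omega^\perp$. So $U_\omega$ is a signed sum of boundedly many products of commuting half-space projections. Each product has at most four factors with normals in $\Omega\cup\Omega^\perp$, and at most two with normals to faces. Ordering the factors suitably gives the weight $\mathcal P^3\mathcal M^6\mathcal P^9w$.

Let $k\ge1$. Since $U_F$ is additive in $F$, we may assume that $F=\omega(E)$ as in Lemma 3. In these coordinates $M_{e_1},M_{e_2}\le\mathcal P$.

For dyadic $I,J$, the directions of the points $\xi'\in I\times J$ lie in a closed arc $\sigma$, inside an open quadrant, on which the slope varies by a factor $4$. The slope of $\omega(t)$ is $2t/(1-t^2)$, so $t$ varies by a factor at most $4$ on $F\cap\sigma$. The arcs $[\omega,\omega')$ are disjoint, so at most two of those with $\omega\notin\sigma$ meet $\sigma$. Hence
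$$U_FP_I^{e_1}P_J^{e_2}=U_{F_{IJ}}P_I^{e_1}P_J^{e_2},$$
where $F_{IJ}\subset F$ is a disjoint union of $2N+2$ sets of order $k-1$.

Now apply the first inequality of (8) along $e_1$ and $e_2$, then the induction hypothesis, and then the second inequality of (8) along $e_1$ and $e_2$. This adds $\mathcal P^6$ on the right and $\mathcal P^{12}$ on the left, which proves (9). ∎
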